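\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\Sp}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[A short proof of convergence for expanding flows]{A Short Proof Of Convergence For Flows By Support Function And Curvature Function In Euclidean And Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ding and Li that a closed star-shaped hypersurface in $\R^{n+1}$, expanding with speed $u^\alpha f^{-\beta}$, $\alpha\le0<\beta\le1-\alpha$, exists for all time and becomes round after rescaling. Here $u$ is the support function and $f$ is a concave curvature function. The same argument proves their theorem in $\Hy^{n+1}$. The speed bound, the gradient bound and the exponential decay all come from the symmetries of one scalar equation. The curvature bound comes from a tangent plane of the speed and an explicit barrier for the second fundamental form. It needs no second derivatives of $f$ and no splitting into cases according to the principal curvatures.
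\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many curvature flows make closed hypersurfaces round, the model result being Huisken's theorem on the mean curvature flow of convex hypersurfaces \cite{H}. For expanding flows, convexity can be weakened to star-shapedness. Gerhardt \cite{G90} and Urbas \cite{U} showed this for the speed $1/f$, where $f$ is a concave function of the principal curvatures, homogeneous of degree one. Gerhardt \cite{G14} later treated the speeds $f^{-\beta}$ with $0<\beta<1$. The corresponding flows in hyperbolic space were studied in \cite{G11,S}.

Speeds that also involve the support function appear, for instance, in the work of Guan and Li \cite{GL} and of Scheuer and Xia \cite{SX}. Ding and Li studied the speed $u^\alpha f^{-\beta}$ for convex hypersurfaces in \cite{DL1} and for star-shaped ones in \cite{DL2}. In \cite{DL3} they added a power of the radial function in the Euclidean case. The purpose of this paper is to give a simpler proof of the two convergence theorems of \cite{DL2}.

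Let $X_0:M^n\to\R^{n+1}$, $n\ge2$, embed a closed hypersurface $M_0$ that is \emph{star-shaped}, meaning that it is the radial graph of a smooth positive function on $\Sp^n$. With $\nu$ the outer unit normal, $u=\langle X,\nu\rangle$ the support function and $\kappa=(\kappa_1,\dots,\kappa_n)$ the principal curvatures, the flow is
\begin{equation}\label{flow}
\p_tX=u^\alpha f(\kappa)^{-\beta}\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}

\begin{assumption}\label{ass}
$\Gamma\subset\R^n$ is an open convex symmetric cone that contains the positive cone. The function $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, concave and homogeneous of degree one, and
\[
f>0\ \text{ and }\ \frac{\p f}{\p\kappa_i}>0\ \text{ in }\Gamma,\qquad f=0\ \text{ on }\p\Gamma .
\]
We put $\eta=f(1,\dots,1)^{-\beta}$, and call a hypersurface \emph{admissible} if $\kappa\in\Gamma$ everywhere on it.
\end{assumption}

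\begin{theorem}[Ding--Li]\label{thmE}
Let $\alpha\le0<\beta\le1-\alpha$, let $f$ satisfy Assumption \ref{ass}, and let $M_0\subset\R^{n+1}$ be star-shaped and admissible. Then \eqref{flow} has a unique smooth solution $M_t$ for $0\le t<\infty$, and every $M_t$ is star-shaped and admissible. Put
\[
\varphi(t)=\begin{cases}e^{\eta t}&\text{if }\alpha+\beta=1,\\
\big(1+(1-\alpha-\beta)\eta t\big)^{\frac1{1-\alpha-\beta}}&\text{if }\alpha+\beta<1.\end{cases}
\]
Then $\varphi^{-1}M_t$ converges in $C^\infty$ to a round sphere centered at the origin, exponentially in the normalized time $\tau=\eta^{-1}\log\varphi(t)$.
\end{theorem}

Typical examples are the quotients $f=(\sigma_l/\sigma_k)^{1/(l-k)}$, $0\le k<l\le n$, of elementary symmetric functions. We take $f$ smooth, as the abstract of \cite{DL2} does. The theorems there are stated with $f\in C^2$, but a $C^\infty$ conclusion requires smoothness of $f$. Remark \ref{C2} explains this and treats $f\in C^2$.

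Since $\varphi'=\eta\varphi^{\alpha+\beta}$, the embedding $\varphi^{-1}X$ has velocity $u^\alpha f^{-\beta}\nu-\eta X$ with respect to $\tau$, where all quantities are the rescaled ones. After a tangential reparametrization, and writing $t$ for $\tau$, this is the normalized flow
\begin{equation}\label{nflow}
\p_tX=S\nu,\qquad S=u^\alpha f^{-\beta}-\eta u .
\end{equation}
This equation also makes sense in $\Hy^{n+1}$, with $u=\langle\sinh\rho\,\p_\rho,\nu\rangle$ and $\rho$ the distance from a fixed origin.

\begin{theorem}[Ding--Li]\label{thmH}
Let $\alpha\le0<\beta<1-\alpha$, let $f$ satisfy Assumption \ref{ass}, and let $M_0\subset\Hy^{n+1}$ be star-shaped and admissible. Then \eqref{nflow} has a unique smooth solution for $0\le t<\infty$. It converges exponentially in $C^\infty$ to the geodesic sphere $\{\rho=\rho_*\}$, where $\sinh^{1-\alpha-\beta}\rho_*\,\cosh^\beta\rho_*=1$.
\end{theorem}

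The main work in \cite{DL2} is the curvature estimate, which follows the scheme of \cite[Lemma 4.4]{G11} in both ambient spaces. It uses the test function $\log\kappa_{\max}-\log(u-\frac12\min u)+N\rho$, the formula for the second derivatives of a symmetric function of eigenvalues, the ordering of the numbers $\p f/\p\kappa_i$, and two cases according to the size of $\kappa_{\min}/\kappa_{\max}$. We use none of these. Instead we show that, for large $A$, the inequality
\begin{equation}\label{barrier}
\kappa_i<u\,\frac{w+A}{w^2},\qquad w=\begin{cases}1&\text{in }\R^{n+1},\\ \cosh\rho&\text{in }\Hy^{n+1},\end{cases}
\end{equation}
is preserved. The speed is a convex function of $u$ and the second fundamental form, so it lies above its tangent planes, and we differentiate this one inequality twice along a curve of frames. In $\R^{n+1}$ the frames are parallel. In $\Hy^{n+1}$ they rotate at an explicit rate, and the gradient terms then cancel exactly or have the right sign. The separate computations for the speed and the gradient in \cite{DL2} are replaced by the invariance of the flow under time translations and rotations.

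Several ingredients have clear predecessors. In $\R^{n+1}$, \eqref{barrier} is a bound for $\kappa_{\max}/u$, the quantity Gerhardt uses when $\alpha=0$; see \cite[Lemma 4.5]{G14}. Gaining a term by rotating a null vector is the idea behind Andrews' tensor maximum principle \cite{A}; compare also \cite[Lemma 5]{BCD}. It is classical that symmetries give solutions of the linearized equation, and the quantities estimated in Lemma \ref{C1} are the usual ones \cite{G90,U,DL2}. We have not found the hyperbolic barrier \eqref{barrier}, or the cancellation it produces, in the literature. No lemma of \cite{DL2} is used, and the only analytic results we quote beyond the maximum principle and interpolation are those in Section \ref{theory}. The applications to integral inequalities in \cite{DL2} are not discussed here.

Section 2 fixes the notation and lists the standard formulas. Section 3 contains the a priori estimates and long time existence, and Section 4 the proof of convergence.

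\section{Preliminary}

\subsection{Curvature functions}
For a symmetric matrix with eigenvalues $\kappa\in\Gamma$, let $F$ be the value $f(\kappa)$. The domain of $F$ is convex, $F$ is smooth and concave, and at a diagonal matrix its derivative is $\operatorname{diag}(\p f/\p\kappa_i)$; see \cite{CNS} and \cite[Section 2.1]{Gbook}. Since $f$ lies below its tangent plane at $(1,\dots,1)$,
\begin{equation}\label{meanconvex}
0<f(\kappa)\le \tfrac1n f(1,\dots,1)\,(\kappa_1+\dots+\kappa_n)\qquad\text{in }\Gamma .
\end{equation}

\subsection{Hypersurfaces in $\K^{n+1}$}
Let $\K^{n+1}$ be $\R^{n+1}$ or $\Hy^{n+1}$, with metric $\bar g=d\rho^2+\phi(\rho)^2g_{\Sp^n}$ and sectional curvature $-\eps$. Thus $(\phi,\eps)=(\rho,0)$ or $(\sinh\rho,1)$. Put
\[
V=\phi\,\p_\rho,\qquad w=\phi'(\rho),\qquad\text{so that}\qquad \bar\nabla V=w\,\mathrm{Id},\quad \bar\nabla w=\eps V .
\]
A hypersurface has induced metric $g$, second fundamental form $h$ and support function $u=\langle V,\nu\rangle$. Semicolons denote covariant derivatives, $\nabla_V$ is the derivative along the tangential part of $V$, and repeated indices are not summed unless one of them is raised. Let $e_1,\dots,e_n$ be an orthonormal basis of principal directions at a point. The Gauss, Weingarten and Codazzi equations give
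\begin{equation}\label{hess}
\begin{aligned}
u_{;k}&=\kappa_k\langle V,e_k\rangle,&\qquad u_{;kk}&=\nabla_Vh_{kk}+w\kappa_k-u\kappa_k^2,\\
w_{;k}&=\eps\langle V,e_k\rangle,& w_{;kk}&=\eps(w-u\kappa_k),
\end{aligned}
\end{equation}
and Simons' identity reads
\begin{equation}\label{simons}
h_{kk;11}=h_{11;kk}+(\kappa_k-\kappa_1)(\kappa_1\kappa_k-\eps).
\end{equation}
For any normal variation $\p_tX=S\nu$ one has \cite[Section 2.3]{Gbook}
\begin{equation}\label{evol}
\p_tg=2Sh,\qquad \p_th=-\nabla^2S+S(h^2+\eps g),\qquad \p_t\nu=-\nabla S ,
\end{equation}
and therefore
\begin{equation}\label{evol2}
\p_tu=wS-\nabla_VS,\qquad \p_tw=\eps uS .
\end{equation}

\subsection{Graphs in $\K^{n+1}$}
We describe a star-shaped hypersurface by the function $\gamma=\log\rho$ (in $\R^{n+1}$) or $\gamma=\log\tanh(\rho/2)$ (in $\Hy^{n+1}$) on $\Sp^n$, so that $d\gamma=d\rho/\phi$. Let $D$ be the connection of $\Sp^n$, and put
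\[
\omega=\sqrt{1+|D\gamma|^2},\qquad \sigma=(I+D\gamma\otimes D\gamma)^{-1/2}.
\]
Then $u=\phi/\omega$, and the principal curvatures are the eigenvalues of the matrix $(\phi\omega)^{-1}(\phi'I-\sigma D^2\gamma\,\sigma)$; see \cite{G11,GL}. Up to tangential diffeomorphisms, \eqref{nflow} is equivalent to $\p_t\gamma=S/u$, that is,
\begin{equation}\label{scalar}
\p_t\gamma=Q-\eta,\qquad Q=u^{\alpha-1}f^{-\beta}=\phi^{\alpha+\beta-1}\,\omega^{1-\alpha+\beta}\,F(\phi'I-\sigma D^2\gamma\,\sigma)^{-\beta}.
\end{equation}
We regard $Q$ as a function of $(z,p,r)=(\gamma,D\gamma,D^2\gamma)$ on the open set $\mathcal A$ where the argument of $F$ has its eigenvalues in $\Gamma$. The formula shows three things.
\begin{itemize}
\item $Q^{ij}=\p Q/\p r_{ij}$ is positive definite, and $Q$ is convex in $r$.
\item $Q_z\le0$, because $\alpha+\beta\le1$ and $\phi$, $\phi'$ are nondecreasing.
\item Equation \eqref{scalar} is invariant under time translations and rotations of $\Sp^n$.
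\end{itemize}

\subsection{Parabolic theory}\label{theory}
We use two standard results for an equation such as \eqref{scalar}, with $Q$ smooth, $Q^{ij}$ positive definite and $Q$ convex in $r$; see \cite{K}, \cite[Chapter XIV]{L} and \cite[Sections 2.5, 2.6]{Gbook}.
\begin{enumerate}
\item[(P1)] Smooth admissible initial data have a unique smooth admissible solution on a maximal interval $[0,T)$.
\item[(P2)] Suppose that $(\gamma,D\gamma,D^2\gamma)$ stays in a compact subset of $\mathcal A$. Then $\p_t\gamma$ and $D^2\gamma$ satisfy a uniform H\"older estimate (Krylov--Evans), which depends only on that subset, the initial data, and the ellipticity and $C^2$ norm of $Q$ near the subset. All higher derivatives of $\gamma$ are then bounded uniformly in time (Schauder), and $T=\infty$.
\end{enumerate}

\section{A Priori Estimates}

Throughout this section, the hypotheses of Theorem \ref{thmE} or \ref{thmH} hold and $\gamma$ is the solution given by (P1). The letters $C$ and $\delta$ denote positive constants independent of $t$ and $T$. The case $\K^{n+1}=\R^{n+1}$, $\alpha+\beta=1$ is called \emph{scale invariant}.

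\begin{lemma}\label{C0}
We have $1/C\le\rho\le C$. In the scale invariant case, $\max\gamma$ is nonincreasing and $\min\gamma$ is nondecreasing. In all other cases $|\gamma-z_*|\le Ce^{-\delta t}$, where $z_*$ is the value of $\gamma$ at which $\phi^{1-\alpha-\beta}(\phi')^\beta=1$.
\end{lemma}

\begin{proof}
Let $q(z)=Q(z,0,0)=\eta\,\phi^{\alpha+\beta-1}(\phi')^{-\beta}$. We have $Q\le q(\gamma)$ at a spatial maximum of $\gamma$ and $Q\ge q(\gamma)$ at a spatial minimum. So $\gamma$ stays between the solutions of $\dot z=q(z)-\eta$ that start from its minimum and its maximum at any given time. In the scale invariant case $q\equiv\eta$, and these solutions are constant. Otherwise $q'<0$ and $q$ decreases from $\infty$ to $0$, so they converge monotonically and exponentially to the unique root $z_*$ of $q=\eta$.
\end{proof}

The speed and the gradient are both controlled by the operator
\[
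\cL=\p_t-Q^{ij}D_iD_j-Q^iD_i,\qquad Q^i=\p Q/\p p_i .
\]

\begin{lemma}\label{C1}
We have $1/C\le Q\le C$. If $\theta(x,t)>0$ is the least eigenvalue of $Q^{ij}$, then
\begin{equation}\label{grad}
\cL|D\gamma|^2\le-2(n-1)\,\theta\,|D\gamma|^2 .
\end{equation}
In particular $|D\gamma|\le C$.
\end{lemma}

\begin{proof}
The derivative $v$ of a one-parameter family of solutions of \eqref{scalar} satisfies
\begin{equation}\label{lin}
\cL v=Q_zv,\qquad Q_z\le0 .
\end{equation}
Time translations give the solution $v=\p_t\gamma=Q-\eta$. By the maximum principle,
\[
\min\{\eta,\min Q(\cdot,0)\}\le Q\le\max\{\eta,\max Q(\cdot,0)\}.
\]
Rotations of $\Sp^n\subset\R^{n+1}$ show that each component of $W=x\wedge D\gamma\in\Lambda^2\R^{n+1}$ solves \eqref{lin}. In an orthonormal frame $\epsilon_1,\dots,\epsilon_n$ of $\Sp^n$, the derivative $D_iW=\epsilon_i\wedge D\gamma+x\wedge D_iD\gamma$ is a sum of two orthogonal terms. Hence $|DW|^2\ge\sum_i|\epsilon_i\wedge D\gamma|^2=(n-1)|D\gamma|^2$. Since $|W|=|D\gamma|$,
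\[
\cL|D\gamma|^2=2Q_z|W|^2-2Q^{ij}\langle D_iW,D_jW\rangle\le-2(n-1)\,\theta\,|D\gamma|^2. \qedhere
\]
\end{proof}

Because $u=\phi/\omega$ and $Q=u^{\alpha-1}f^{-\beta}$, the two lemmas have the following consequence.

\begin{corollary}\label{cor}
The functions $u$, $w$, $f$ and $\Psi=u^\alpha f^{-\beta}$ lie between $1/C$ and $C$.
\end{corollary}

It remains to bound the curvature.

\begin{lemma}\label{curv}
If $A$ is sufficiently large, then along \eqref{nflow}
\[
h<\lambda g,\qquad\text{where}\quad\lambda=u\,\psi(w),\quad\psi(w)=\frac{w+A}{w^2}.
\]
\end{lemma}

\begin{proof}
Take $A\ge1$ so large that the inequality holds at $t=0$. Suppose that it first fails at a time $t_0>0$, at a point $\xi$. Choose principal directions $e_k$ at $\xi$ with $\kappa_1=\lambda$. For $t\le t_0$ the tensor $h-\lambda g$ is nonpositive, and at $(\xi,t_0)$ it vanishes on $e_1$. Whatever the multiplicity of $\kappa_1$, it follows that at $(\xi,t_0)$
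\begin{equation}\label{touch}
h_{11;k}=\lambda_{;k},\qquad h_{11;kk}\le\lambda_{;kk},\qquad \p_t(h-\lambda g)_{11}\ge0 .
\end{equation}
We write $O(A)$ for terms bounded by $CA$ with $C$ independent of $A$. By Corollary \ref{cor}, $\psi$, $\psi'$ and $\lambda$ are $O(A)$, and $\lambda\ge A/C$.

\smallskip
\emph{Step 1: the tangent plane.}
Since $\alpha\le0<\beta$, the function $\log\Psi=\alpha\log u-\beta\log F(h)$ is convex in $(u,h)$. Hence so is $S=\Psi-\eta u$. Freeze its partial derivatives at $(\xi,t_0)$, and call them $S_u=\alpha Q-\eta$ and $-a_k=\p S/\p\kappa_k<0$. At that point the chain rule and homogeneity give
\begin{equation}\label{euler}
\sum_ka_k\nabla_Vh_{kk}=S_u\nabla_Vu-\nabla_VS,\qquad \sum_ka_k\kappa_k=\beta\Psi .
\end{equation}
A convex function lies above its tangent planes, and $h\le\lambda g$. Therefore the function
\[
Z=S-S_uu+a_1\lambda+\sum_{k\ge2}a_k\,h(E_k,E_k),
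\]
defined on all orthonormal frames $(E_k)$ at all points of $M_{t_0}$, attains its minimum at the frame $(e_k)$.

Put $b_1=0$ and $b_k=w_{;k}/w$ at $\xi$ for $k\ge2$. Let $B$ be the skew-symmetric map with $Be_k=b_ke_1$ for $k\ge2$ and $Be_1=-\sum_kb_ke_k$; in $\R^{n+1}$ it is zero. Along the geodesic from $\xi$ in the direction $e_1$, with arclength $s$, let $E_k(s)$ be the parallel translate of $e^{sB}e_k$. For $k\ge2$,
\[
\frac{d^2}{ds^2}\Big|_{s=0}h(E_k,E_k)=h_{kk;11}+4b_kh_{1k;1}+2b_k^2(\lambda-\kappa_k),
\]
and $h_{1k;1}=h_{11;k}$ by the Codazzi equation. So $Z''(0)\ge0$, together with \eqref{simons} and \eqref{touch}, gives
\begin{equation}\label{key}
-S_{;11}\le-S_uu_{;11}+\sum_{k=1}^na_kT_k,
\end{equation}
where
\[
T_k=\lambda_{;kk}+(\kappa_k-\lambda)(\lambda\kappa_k-\eps)+4b_k\lambda_{;k}+2b_k^2(\lambda-\kappa_k).
\]

\smallskip
\emph{Step 2: the terms $T_k$.}
By \eqref{hess} we have $u_{;k}w_{;k}=\kappa_kw_{;k}^2$, and so
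\[
\lambda_{;kk}=\psi\,(\nabla_Vh_{kk}+w\kappa_k)-\lambda\kappa_k^2+\eps u\psi'(w-u\kappa_k)+(2\psi'\kappa_k+u\psi'')\,w_{;k}^2 .
\]
The terms $\lambda\kappa_k^2$ in $T_k$ cancel, which leaves
\begin{equation}\label{Tk}
T_k=\psi\,\nabla_Vh_{kk}+(\mu-\lambda^2)\,\kappa_k+R_k .
\end{equation}
Here $\mu=w\psi-\eps(u^2\psi'+1)=O(A)$ does not depend on $k$, and
\[
R_k=\eps u\,(w\psi)'+(2\psi'\kappa_k+u\psi'')\,w_{;k}^2+4b_k\lambda_{;k}+2b_k^2(\lambda-\kappa_k).
\]
We claim that $R_k\le0$. In $\R^{n+1}$ every term of $R_k$ vanishes. In $\Hy^{n+1}$ we have $(w\psi)'=-A/w^2$ and $\lambda_{;k}w_{;k}=(\psi\kappa_k+u\psi')w_{;k}^2$. For $k\ge2$, since $w^2\psi=w+A$,
\[
R_k=-\frac{Au}{w^2}+b_k^2\Big(2\kappa_k\big[(w^2\psi)'-1\big]+u\,(w^2\psi)''\Big)=-\frac{Au}{w^2}.
\]
For $k=1$, since $\kappa_1=u\psi$ and $\psi^2+\psi'=A^2/w^4$,
\[
R_1=-\frac{Au}{w^2}+u\,(\psi^2+\psi')'\,w_{;1}^2\le-\frac{Au}{w^2}.
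\]
This proves the claim.

\smallskip
\emph{Step 3: the contradiction.}
By \eqref{hess} and \eqref{touch},
\[
u_{;11}=\nabla_V\lambda+w\lambda-u\lambda^2=\psi\,\nabla_Vu-u\lambda^2+O(A).
\]
Insert this and \eqref{Tk} into \eqref{key}, and use \eqref{euler}. The terms with $\nabla_Vu$ cancel, and
\[
-S_{;11}\le-\psi\,\nabla_VS+(uS_u-\beta\Psi)\lambda^2+O(A).
\]
By \eqref{evol2}, $\p_t\lambda=-\psi\,\nabla_VS+O(A)$. Since $uS_u-S=(\alpha-1)\Psi$, we obtain from \eqref{evol} and \eqref{touch}
\[
0\le\p_t(h-\lambda g)_{11}=-S_{;11}+S(\eps-\lambda^2)-\p_t\lambda\le-(1-\alpha+\beta)\Psi\lambda^2+O(A).
\]
The right side is at most $-A^2/C+CA$, which is negative for large $A$.
\end{proof}

\begin{remark}
The barrier has a simple meaning. The metric $w^{-2}\bar g$ turns $\Hy^{n+1}$ into a round hemisphere, in which the hypersurface has principal curvatures $w\kappa_i-u$ and support function $u/w$. Lemma \ref{curv} says that their quotient stays below $A$.
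\end{remark}

\begin{theorem}\label{long}
The solution exists for all time. All derivatives of $\gamma$ are bounded on $\Sp^n\times[0,\infty)$, and $\theta\ge\theta_0$ for a constant $\theta_0>0$.
\end{theorem}

\begin{proof}
Lemma \ref{curv} bounds each $\kappa_i$ from above, and then \eqref{meanconvex} gives $|\kappa|\le C$. Since $f\ge1/C$ and $f$ vanishes on $\p\Gamma$, the vector $\kappa$ stays in a compact subset of $\Gamma$. By Lemmas \ref{C0} and \ref{C1}, $(\gamma,D\gamma,D^2\gamma)$ therefore stays in a compact subset of $\mathcal A$. This bounds $\theta$ from below, and (P2) gives the rest.
\end{proof}

\section{Proof Of Theorems \ref{thmE} and \ref{thmH}}

\begin{proof}[Proof of Theorems \ref{thmE} and \ref{thmH}]
Existence and uniqueness for \eqref{nflow} follow from (P1) and Theorem \ref{long}. In $\R^{n+1}$ they carry over to \eqref{flow}, because $t\mapsto\tau$ is a diffeomorphism of $[0,\infty)$.

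We claim that $|\gamma-z_\infty|\le Ce^{-\delta t}$ for a constant $z_\infty$. Outside the scale invariant case this is Lemma \ref{C0}, with $z_\infty=z_*$; the corresponding radius is $1$ in $\R^{n+1}$ and $\rho_*$ in $\Hy^{n+1}$. In the scale invariant case, \eqref{grad} and $\theta\ge\theta_0$ give $|D\gamma|\le Ce^{-(n-1)\theta_0t}$. So the intervals $[\min\gamma,\max\gamma]$, which are nested by Lemma \ref{C0}, shrink exponentially to a point $z_\infty$.

Finally, interpolation and Theorem \ref{long} give, for every $k$,
\[
\|\gamma-z_\infty\|_{C^k(\Sp^n)}\le C_k\,\|\gamma-z_\infty\|_{C^0}^{1/2}\,\|\gamma-z_\infty\|_{C^{2k}}^{1/2}\le C_k'\,e^{-\delta t/2}. \qedhere
\]
\end{proof}

\begin{remark}\label{C2}
Suppose that $f$ is only $C^2$ in $\Gamma$. Then the solution need not be smooth. Indeed, $f(\kappa)$ is a smooth function along any smooth solution. For $n=2$ this forces $f$ itself to be smooth near the curvature vector of every non-umbilic point at which $\kappa_1/(\kappa_1+\kappa_2)$ has nonzero gradient.

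Both theorems do remain true for such $f$, with $\p_t\gamma$ and $D^2\gamma$ H\"older continuous and with exponential convergence in $C^2$. To see this, let $\Gamma_d=\{\kappa\in\Gamma:f>d|\kappa|\}$ for small $d>0$, and put
\[
f_j(\kappa)=c_j\int_{\R^n} f\big(\kappa+(\kappa_1+\dots+\kappa_n)y\big)\chi_j(y)\,dy .
\]
Here $\chi_j$ are radial mollifiers, and $c_j$ is chosen so that $f_j(1,\dots,1)=f(1,\dots,1)$. Then $f_j\to f$ in $C^2$ on compact subsets of $\overline{\Gamma_d}\setminus\{0\}$. For large $j$, the function $f_j$ is smooth, symmetric, concave, homogeneous, positive and strictly increasing on the convex cone $\Gamma_d\ni(1,\dots,1)$.

Inequality \eqref{meanconvex} and Lemmas \ref{C0}, \ref{C1} and \ref{curv} use nothing more, and the constants in the lemmas depend on the curvature function only through $\eta$ and the extreme values of $Q(\cdot,0)$. So along the flow by $f_j$ we have $f_j\ge1/C$ and $|\kappa|\le C$, with $C$ independent of $d$ and of large $j$. For $d$ small and $j$ large, this confines $\kappa$ to a fixed compact subset of $\Gamma_d$. These flows therefore exist for all time, and the H\"older estimate in (P2) and the decay of $|\gamma-z_\infty|$ are uniform in $j$. A subsequence converges to a solution for $f$ with the same bounds. This solution is unique by the maximum principle, and it converges exponentially in $C^2$ by interpolation.
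\end{remark}

\end{document}
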